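\documentclass[11pt,letterpaper]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm,xspace}
\usepackage[ruled,linesnumbered,vlined]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newenvironment{proofof}[1]{\begin{proof}[Proof of #1]}{\end{proof}}

\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\Marking}{\textsc{Marking}\xspace}
\newcommand{\Ranking}{\textsc{Ranking}\xspace}
\newcommand{\Thinning}{\textsc{Thinning}\xspace}
\newcommand{\Diffusion}{\textsc{Diffusion}\xspace}

\title{Degree-bounded Online Bipartite Matching:\\ The Optimal Rate and Its Constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study randomized online bipartite matching on $(d,d)$-bounded graphs, a class containing the $d$-regular graphs.
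Cohen and Wajc (SODA 2018) placed the optimal competitive ratio on regular graphs between $1-O(\sqrt{(\log d)/d})$ and $1-\Omega(1/\sqrt d)$.
Feng, Li, Wu and Zhou (2025) obtained better ratios for $d$ up to a few thousand using Online Correlated Selection (OCS), but their guarantee levels off near $0.897$.
We close the asymptotic gap, including the constant: on both classes of graphs the optimal ratio is
\[
1-\frac{1+o(1)}{\sqrt{8\pi d}}.
\]
We also give a simpler algorithm with the explicit ratio $1-\frac{\pi}{4\sqrt d}-\frac{\ln d}{d}$ for all $d\ge 100$.
This exceeds $0.9$, and improves on both earlier guarantees, once $d\ge150$.
\end{abstract}

\section{Introduction}

In the online bipartite matching problem of Karp, Vazirani and Vazirani~\cite{KVV90}, a set of \emph{servers} is known in advance and \emph{requests} arrive one at a time.
Each request must be assigned on arrival to an unmatched neighboring server, or be lost.
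On arbitrary graphs the best competitive ratio is $1-1/e$, which is attained by \Ranking.
The hard instances have very unequal degrees, so it is natural to ask how much better one can do when the degrees are controlled.

\paragraph{Degree-bounded Graphs.}
Naor and Wajc~\cite{NW18} called a graph $(k,d)$-bounded if its servers have degree at least $k$ and its requests have degree at most $d$.
For $k\ge d$ they showed that the best deterministic ratio is $1-(1-1/d)^k$.
Thus on $d$-regular graphs a deterministic algorithm gains almost nothing over $1-1/e$ when $d$ is large.
Randomization changes the picture.
Cohen and Wajc~\cite{CW18} showed that their \Marking algorithm is $(1-2\sqrt{H_d/d})$-competitive on $d$-regular graphs, where $H_d$ is the $d$-th harmonic number.
They also showed that no algorithm is better than $1-(1-o(1))/\sqrt{8\pi d}$.
The two losses differ by a factor of order $\sqrt{\log d}$.

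\paragraph{Online Correlated Selection.}
Feng, Li, Wu and Zhou~\cite{FLWZ25} optimized the multi-way semi-OCS of Gao et al.~\cite{GHH21} for $(d,d)$-bounded graphs.
They obtained a ratio of at least $0.835$ for every $d\ge2$ and $0.8976$ for large $d$, and proved that \Ranking is worse.
Their guarantee is stronger than that of \Marking for $d\le3300$.
They asked for an OCS-based algorithm whose ratio exceeds $0.875$ for all $d\ge3$ and tends to $1$.
To the best of our knowledge, the bounds of~\cite{CW18,FLWZ25} are the strongest known for the problem.

\subsection{Our Contribution}

Our main result (Theorem~\ref{thm:main}) is an algorithm, \Diffusion, whose competitive ratio on $(d,d)$-bounded graphs is
\[
1-\frac{1}{\sqrt{8\pi d}}-O(d^{-0.52}).
\]
Hence the hard instance of Cohen and Wajc is asymptotically the worst possible, down to its constant.
The algorithm performs $O(d)$ arithmetic operations per request.

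The error term above is useful only for very large $d$.
Our second result (Theorem~\ref{thm:explicit}) is a simpler algorithm, \Thinning, with the explicit ratio $1-\pi/(4\sqrt d)-(\ln d)/d$ for $d\ge100$.
It already has the optimal order of loss, and its analysis is independent of the main proof.
Table~\ref{tab:results} compares it with the earlier guarantees.

\begin{table}[htb]
\centering
\begin{tabular}{|l|c|c|c|c|c|}
\hline
$d$ & $200$ & $800$ & $2000$ & $8000$ & $d\to\infty$\\
\hline
\Marking~\cite{CW18} & $0.657$ & $0.809$ & $0.872$ & $0.930$ & $1-O(\sqrt{(\log d)/d})$\\
OCS~\cite{FLWZ25} & $0.896$ & $0.897$ & $0.897$ & $0.897$ & $0.897$\\
\Thinning & $0.917$ & $0.963$ & $0.978$ & $0.990$ & $1-O(1/\sqrt d)$\\
\hline
\end{tabular}
\caption{Proven competitive ratios, rounded down.}
\label{tab:results}
\end{table}

These results have two limitations.
We claim no improved algorithm for $3\le d<150$, so the question of beating $0.875$ for every $d\ge 3$ stays open.
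Also, we bound the size of the matching rather than the matching probability of each server.
Unlike the guarantees of~\cite{CW18,FLWZ25}, ours therefore do not cover vertex weights.

\paragraph{Our Techniques.}
Suppose we try to match every edge with probability $1/d$.
A server with $j$ edges left is then unmatched with probability $j/d$, and if it is unmatched it needs a share $1/j$ of its next request.
The total demand on a request has mean about $1$, but it fluctuates.
Averaged over the requests, its variance is of order $(\log d)/d$, because of the servers with small $j$.
Paying for the fluctuation separately at each request leads to the $\sqrt{\log d}$ factor.

\Thinning avoids this by scanning the neighbors in increasing order of $j$, so that the later ones absorb the fluctuation of the earlier ones.
Like \Marking, it discards some unmatched servers.
It does so in a way that keeps the states of all servers exactly independent, which reduces the analysis to a single request.

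Maintaining independence costs a constant factor in the loss, so \Diffusion takes another route.
It normalizes each server by the probabilities used along the actual execution, an idea we take from Blikstad, Svensson, Vintan and Wajc~\cite{BSVW24}.
Their work also supplies the martingale point of view.
Our addition is a linear feedback rule that passes an excess or shortage of demand on to later requests.
Each fluctuation then travels through the graph like a random walk, and most fluctuations cancel.
A Hardy-type inequality for running averages of non-negative vectors bounds the average variance that is left by about $1/(4d)$.
A Gaussian comparison turns this into the loss $1/\sqrt{8\pi d}$.

\subsection{Other Related Works}

OCS originates in the work of Fahrbach et al.~\cite{FHTZ22}; see Huang et al.~\cite{HPYZ26} for recent progress.
Online rounding of general fractional matchings is studied in~\cite{BNW23,NSW23}.
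Matching each edge with probability close to $1/d$ is the key step in online edge coloring~\cite{CPW19,BSVW24}.
In particular, \cite{BSVW24} achieves this under edge arrivals, with relative loss $O(d^{-1/4}\sqrt{\log d})$.
Albers and Schubert~\cite{AS22} treat $(k,d)$-bounded graphs with server capacities.
Bhangale, Chakraborty and Harsha~\cite{BCH25} determine the optimal ratio when requests have degree at most two and server degrees are unrestricted.
The survey~\cite{HTW24} gives further background.

\section{Preliminaries}

The input is a bipartite graph $G(S\cup R,E)$ with $n=|S|$ servers, together with an arrival order on the requests $R$.
Both are fixed in advance by an oblivious adversary, and the algorithm knows $d$.
The graph is \emph{$(d,d)$-bounded}: servers have degree at least $d$ and requests have degree at most $d$.
By ignoring all but the first $d$ edges of each server, we assume that server degrees are exactly $d$.
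An algorithm that leaves at most $\ell n$ servers unmatched in expectation is $(1-\ell)$-competitive, since no matching has more than $n$ edges.

We write $N(v)$ and $E(v)$ for the neighbors and the edges of a vertex $v$.
An edge $e$ has server $s(e)$ and request $r(e)$.
We write $f\prec e$ if $f$ and $e$ have the same server and $f$ arrives first.
Let $j_e$ be the number of edges of $s(e)$ that arrive after $e$; this is known when $e$ arrives.
Along the edges of one server, $j_e$ takes each of the values $d-1,\dots,1,0$ once.
We use $x^+=\max\{x,0\}$ and $x^-=(-x)^+$.
Constants in $O(\cdot)$ are absolute, and $\tO(\cdot)$ also hides powers of $\log d$.

We use the following known upper bound.

\begin{theorem}[{\cite{CW18}; see \cite[Theorem D.1]{FLWZ25} for this form}]\label{thm:hard}
Let $d\ge2$, $k=\lceil d/2\rceil$ and $X\sim\mathrm{Bin}(d,k/d)$.
No randomized algorithm has a competitive ratio above $\eta(d)=1-\E[(X-k)^+]/d$ on $d$-regular graphs.
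\end{theorem}

De Moivre's identity $\E[(X-k)^+]=k(1-k/d)\Pr[X=k]$ and Stirling's formula give
\begin{equation}\label{eq:eta}
\eta(d)=1-\frac1{\sqrt{8\pi d}}+O(d^{-3/2}).
\end{equation}

\section{An Explicit Bound via Independence}\label{sec:thinning}

In \Thinning (Algorithm~\ref{alg:thinning}) a server is \emph{free} until it is matched or discarded.
Throughout this section $\delta=1/d$.

\begin{algorithm}[htb]
\caption{\Thinning: processing a request $r$}\label{alg:thinning}
list $N(r)$ as $s_1,\dots,s_m$ so that the numbers $j_i=j_{(s_i,r)}$ are non-decreasing\;
let $y_i=j_i\delta$, $u_i=y_i+\delta$ and $a_0=1$\;
\For{$i=1,\dots,m$}{
\uIf{$s_i$ is free and $r$ is unmatched}{match $r$ to $s_i$ with probability $\min\{1,\delta/(a_{i-1}u_i)\}$\;}
\ElseIf{$s_i$ is free}{discard $s_i$ with probability $(\delta-a_{i-1}u_i)^+/((1-a_{i-1})u_i)$\;}
let $a_i=(a_{i-1}u_i-\delta)^+/y_i$ if $s_i$ is now free, and $a_i=a_{i-1}(1-u_i)/(1-y_i)$ otherwise\;
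}
\end{algorithm}

\begin{theorem}\label{thm:explicit}
For every $d\ge100$, \Thinning is $\left(1-\frac{\pi}{4\sqrt d}-\frac{\ln d}{d}\right)$-competitive on $(d,d)$-bounded graphs.
\end{theorem}

\subsection{Preserving Independence}

Let $F_s$ indicate that $s$ is currently free.
The next lemma also shows that the algorithm divides by zero only on events of probability zero.

\begin{lemma}\label{lem:independent}
After every step, the variables $(F_s)_{s\in S}$ are independent, and $\Pr[F_s=1]$ is $\delta$ times the number of unprocessed edges of $s$.
After step $i$ of request $r$, the probability that $r$ is unmatched, conditioned on $(F_s)_{s\in S}$, is $a_i$.
\end{lemma}

\begin{proof}
The first statement holds initially, and the second holds for $i=0$.
Assume both hold before step $i$, and condition on all $F_s$ with $s\ne s_i$.
These variables determine $a=a_{i-1}$ and do not change in this step.
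By the induction hypothesis, the events that $r$ is unmatched and that $s_i$ is free are conditionally independent, with probabilities $a$ and $u_i$.

So $s_i$ is matched with probability $\min\{\delta,au_i\}$ and discarded with probability $(\delta-au_i)^+$.
It is therefore free afterwards with probability $u_i-\delta=y_i$, whatever the conditioning.
The probability that $r$ stays unmatched and $s_i$ is free afterwards is $(au_i-\delta)^+$.
The probability that $r$ stays unmatched and $s_i$ is not free is $a(1-u_i)$.
Dividing by $y_i$ and $1-y_i$, respectively, gives $a_i$.
\end{proof}

No server is free at the end, so the unmatched servers are exactly the discarded ones.
Request $r$ removes $m\delta$ free servers in expectation, and it is matched with probability $1-\E[a_m]$.
Its expected number of discards is thus
\[
\ell_r=\E[a_m]-(1-m\delta).
\]

\subsection{The Competitive Ratio}

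Let $m_0$ be the number of indices $i$ with $j_i=0$.
For $i>m_0$ define
\[
\gamma_i=\frac{\delta^2}{y_i(1-y_i)}=\frac1{j_i(d-j_i)},\qquad
c_i=\delta\max\{y_i(m-i+1),\,(1-y_i)(i-1)\}.
\]
Let $\Gamma_r=\sum_{i>m_0}\gamma_i$ and $T_r=(\sum_{i>m_0}\gamma_ic_i^2)^{1/2}$.

\begin{lemma}\label{lem:one-request}
For $d\ge100$ we have $\ell_r\le T_r/2+\Gamma_r/3+3m_0\delta/4$.
\end{lemma}

\begin{proof}
The first $m_0$ steps give $a_{m_0}=(1-\delta)^{m_0}=1-m_0\delta+\beta$, where $0\le\beta\le(m_0\delta)^2/2\le m_0\delta/2$.
Let $\tilde a_{m_0}=a_{m_0}$, and continue with the update of the algorithm but without the positive part.
A non-positive value stays non-positive, so $a_i=\tilde a_i^+$.
If $Z_i$ indicates that $s_i$ is free after step $i$, the update reads
\[
\tilde a_i=\tilde a_{i-1}-\delta+\frac{\delta\,(Z_i-y_i)(\tilde a_{i-1}+y_i-1)}{y_i(1-y_i)}.
\]
By Lemma~\ref{lem:independent}, the $Z_i$ are independent with means $y_i$.
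Hence $\mu:=\E[\tilde a_m]=1-m\delta+\beta\ge0$.
With $V=\mathrm{Var}(\tilde a_m)$,
\[
\ell_r=\beta+\E[\tilde a_m^-]\le\beta+\tfrac12\big(\sqrt{\mu^2+V}-\mu\big).
\]
Put $b_i=\E[\tilde a_{i-1}]+y_i-1$.
The update gives $\mathrm{Var}(\tilde a_i)=(1+\gamma_i)\mathrm{Var}(\tilde a_{i-1})+\gamma_ib_i^2$, and so
$V=\sum_i\gamma_ib_i^2\prod_{k>i}(1+\gamma_k)$.
Moreover,
\[
b_i=y_i\big((m-i+1)\delta+\mu\big)-(1-y_i)\big((i-1)\delta-\beta\big)
\]
is a difference of non-negative terms, so $|b_i|\le c_i+\mu$.
Since $\sum_i\gamma_i\prod_{k>i}(1+\gamma_k)\le e^{\Gamma_r}-1$, the triangle inequality gives $\sqrt V\le e^{\Gamma_r/2}T_r+\mu\sqrt{e^{\Gamma_r}-1}$.
Therefore $\sqrt{\mu^2+V}\le e^{\Gamma_r/2}(T_r+\mu)$ and
\[
\ell_r\le\beta+T_r/2+\tfrac12(e^{\Gamma_r/2}-1)(T_r+\mu).
\]
We have $\Gamma_r\le d/(d-1)\le100/99$, which implies $\frac12(e^{\Gamma_r/2}-1)\le0.33\,\Gamma_r$.
As $c_i\le m\delta$, we also have $T_r+\mu\le m\delta\sqrt{\Gamma_r}+1-m\delta+\beta\le1.006+\beta$.
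The last term in the display is thus at most $\Gamma_r/3+\beta/2$.
\end{proof}

The order of the scan is used in the next lemma, which bounds $T_r$ by a sum over the edges of $r$.

\begin{lemma}\label{lem:sum-T}
For $d\ge100$ we have $\sum_rT_r\le\pi n/(2\sqrt d)$.
\end{lemma}

\begin{proof}
If $x_1\ge\dots\ge x_m\ge0$ and $m\le d$, then
\begin{equation}\label{eq:monotone}
\Big(\sum_ll^2x_l^2\Big)^{1/2}\le\sqrt{(d+2)/3}\ \sum_lx_l.
\end{equation}
Indeed, for the indicator of a prefix $\{1,\dots,k\}$ this follows from $\sum_{l\le k}l^2\le k^2(k+2)/3$.
A general $x$ is a non-negative combination of such indicators, and the triangle inequality applies.

Let $f_i=\sqrt{(1-y_i)/y_i}$ and $h_i=1/f_i$ for $i>m_0$, and let $f_i=\sqrt{d-1}$ and $h_i=0$ for $i\le m_0$.
Then $f$ is non-increasing, $h$ is non-decreasing, and
$T_r^2\le\delta^4\sum_i(i^2f_i^2+(m-i+1)^2h_i^2)$.
Applying~\eqref{eq:monotone} to $f$ and to $h$ in reverse order gives
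\[
T_r\le\delta^2\sqrt{\tfrac{d+2}3}\,\Big(\big(\textstyle\sum_if_i\big)^2+\big(\sum_ih_i\big)^2\Big)^{1/2}
\le\delta^2\sqrt{\tfrac{d+2}3}\,\displaystyle\sum_i\sqrt{f_i^2+h_i^2}.
\]
Let $\phi(y)=(\frac y{1-y}+\frac{1-y}y)^{1/2}$.
Summing over requests and grouping the edges by server,
\[
\sum_rT_r\le n\delta^2\sqrt{\tfrac{d+2}3}\,\Big(\sqrt d+\sum_{j=1}^{d-1}\phi(j/d)\Big).
\]
The function $\phi$ is convex, because it equals $\sqrt{2\cosh t}$ for the convex function $t=|\ln\frac y{1-y}|$.
So the last sum is at most $d\int_{\delta/2}^{1-\delta/2}\phi$.
Substituting $y=(1-\cos\theta)/2$ and using Cauchy--Schwarz,
\[
\int_0^1\phi=\int_0^\pi\sqrt{(1+\cos^2\theta)/2}\,d\theta\le\frac{\sqrt3\pi}2.
\]
Each of the two omitted end intervals contributes at least $\sqrt{1-\delta/2}\cdot\sqrt{2\delta}\ge1.4/\sqrt d$ to this integral.
Hence
\[
\sum_rT_r\le n\delta^2\sqrt{d/3}\,(1+\delta)\Big(\frac{\sqrt3\pi}2d-1.8\sqrt d\Big)\le\frac{\pi n}{2\sqrt d}.\qedhere
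\]
\end{proof}

\begin{proofof}{Theorem~\ref{thm:explicit}}
We have $\sum_r\Gamma_r=n\sum_{j=1}^{d-1}\frac1{j(d-j)}\le2nH_d/d$, and the numbers $m_0$ sum to $n$.
By Lemmas~\ref{lem:one-request} and~\ref{lem:sum-T},
\[
\frac1n\sum_r\ell_r\le\frac\pi{4\sqrt d}+\frac{2H_d/3+3/4}d.
\]
For $d\ge100$ we have $H_d\le\ln d+0.6$, so $2H_d/3+3/4\le\ln d$.
\end{proofof}

\section{An Asymptotically Optimal Algorithm}\label{sec:diffusion}

We now prove our main result. The local notation of Section~\ref{sec:thinning} is no longer in use.

\begin{theorem}\label{thm:main}
For all sufficiently large $d$, \Diffusion (Algorithm~\ref{alg:diffusion}) has competitive ratio at least $1-1/\sqrt{8\pi d}-O(d^{-0.52})$ on $(d,d)$-bounded graphs.
\end{theorem}

Together with Theorem~\ref{thm:hard} and~\eqref{eq:eta}, this gives the following.

\begin{corollary}
The optimal competitive ratio of randomized algorithms is $1-1/\sqrt{8\pi d}\pm O(d^{-0.52})$, both on $d$-regular graphs and on $(d,d)$-bounded graphs.
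\end{corollary}

Throughout this section $d$ is sufficiently large, and
\[
\eps=d^{-1/20},\qquad D=\eps d,\qquad J=d^{2/5},\qquad x_e=(j_e+J)/d.
\]
Let $F_s$ indicate that $s$ is unmatched.
Each server has a \emph{budget} $u_s$, initially $1$, and an \emph{instalment} $\rho_s$, initially $0$.
Its \emph{weight} is $w_s=F_s/u_s$.
For an edge $e=(s,r)$, we write $u_e,\rho_e,w_e$ for the values at $s$ just before $r$ arrives.

\begin{algorithm}[htb]
\caption{\Diffusion: processing a request $r$ (all sums are over $e\in E(r)$)}\label{alg:diffusion}
let $\omega_r=\frac1d\sum(w_e-1)$, \ $P_r=\omega_r+\frac1d\sum\rho_e$, \ and $\lambda_r=\frac1d\sum\frac D{j_e+D}$\;
let $\mu_e=\frac{j_e}{j_e+D}+\lambda_r$ \ and \ $\hat q_e=(1+\rho_e-\mu_eP_r)/d$\;
call $e$ \emph{good} if $|P_r|,|\omega_r|,|\rho_e|\le\eps$, and \emph{bad} otherwise\;
let $q^\circ_e=\hat q_e$ if $e$ is good, and $q^\circ_e=0$ otherwise; let $L_r=\sum w_eq^\circ_e$\;
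let $q'_e=q_e^\circ/\max\{1,L_r\}$ \ and \ $q_e=\min\{q'_e,\,u_e-x_e/2\}$\;
match at most one edge of $E(r)$, choosing $e$ with probability $p_e=w_eq_e$\;
\For{each $e=(s,r)\in E(r)$, whether or not $s$ is matched}{
set $u_s\gets u_e^{\mathrm{new}}:=u_e-q_e$ \ and \ $\rho_s\gets\rho_e+P_r/(j_e+D)$\;}
\end{algorithm}

Lines 1 and 2 are the core of the algorithm.
We call $\hat q_e$ the ideal \emph{credit} of $e$, and $P_r$ the \emph{pressure} on $r$.
To relieve the pressure, every neighbor gives up two amounts of credit.
The amount $\frac{j_e}{j_e+D}\cdot P_r/d$ is a loan.
It is repaid in equal instalments on the server's later edges, where it adds to the pressure on other requests.
The amount $\lambda_rP_r/d$ is written off.
Both amounts may be negative.
Lines 3 to 5 only make the credits feasible.

Since $\sum_{e\in E(s)}\rho_e=\sum_{e\in E(s)}j_eP_{r(e)}/(j_e+D)$, the loans cancel exactly:
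\begin{equation}\label{eq:z}
\sum_{e\in E(s)}\hat q_e=1-z_s,\qquad\text{where}\quad z_s=\frac1d\sum_{r\in N(s)}\lambda_rP_r.
\end{equation}
We will show that the loss at $s$ is essentially $z_s^+$, and then compare $z_s$ with a Gaussian.

\subsection{Weights and Linear Forms}

We first collect some bounds that hold in every execution.
As $0\le\mu_e\le2$, a good edge has $|d\hat q_e-1|\le3\eps$.
If $r$ has a good edge, then
\begin{equation}\label{eq:load-crude}
L_r\le(1+3\eps)(|N(r)|/d+\eps).
\end{equation}
It follows that
\begin{equation}\label{eq:good}
|dq'_e-1|\le8\eps\ \text{ for good }e,\qquad q'_e=0\ \text{ for bad }e.
\end{equation}
By induction $u_e\ge u_e^{\mathrm{new}}\ge x_e/2$ and $0\le q_e\le2/d$.
Also $\sum_{e\in E(r)}p_e\le1$, so the algorithm is well defined.
Furthermore,
\begin{equation}\label{eq:basic}
w_e\le\frac2{x_e},\quad p_e\le\frac{2w_e}d\le\frac4{dx_e}\le\frac12,\quad
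\sum_{e\in E(s)}\frac1{x_e}=\tO(d),\quad\sum_{e\in E(s)}\frac1{x_e^2}\le\frac{2d^2}J.
\end{equation}
In particular $\sum_{e\in E(s)}p_e=\tO(1)$.

Let $I_e$ indicate that $e$ is matched.
When $e$ arrives, a positive weight of its server is multiplied by $(1-I_e)/(1-p_e)$.
So in all cases the weight changes by
\[
\xi_e=(p_e-I_e)/u_e^{\mathrm{new}},
\]
and $w_s$ is a martingale.
For $s\ne s'$ the product $w_sw_{s'}$ is a supermartingale, because $1-p-p'\le(1-p)(1-p')$.
This parallels the product invariants of~\cite{GHH21,FLWZ25}.

Let $\E^s$ denote expectation under the law \emph{tilted at $s$}, whose density is the final value of $w_s$.
Under this law, each step is the original step conditioned on $s$ not being matched in it.
We will use three consequences:
\begin{itemize}
\item $\Pr[s\text{ is never matched}]=\E[w_su_s]=\E^s[u_s]$, where $w_s,u_s$ are the final values;
\item $\E[w_eX]=\E^{s(e)}[X]$ whenever $X$ is determined before the choice at $r(e)$ is made;
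\item $\E^s[w_e]\le1$ for $e\notin E(s)$.
\end{itemize}

A \emph{linear form} is a sum $X=\sum_ec_e\xi_e$ with deterministic coefficients, which may depend on the whole instance.
We call $|c_e|/x_e$ its \emph{scaled coefficients}, and put
\[
[X]_\infty=\max_e\frac{|c_e|}{x_e},\qquad[X]_2^2=\frac1d\sum_e\frac{c_e^2}{x_e^2}.
\]

\begin{lemma}\label{lem:moments}
Under the original law or any tilted law, a linear form $X$ is the sum of a martingale with increments at most $4[X]_\infty$ in absolute value and a drift of absolute value $\tO([X]_\infty)$.
Its second moment is $O([X]_2^2)+\tO([X]_\infty^2)$.
\end{lemma}

\begin{proof}
The increment at $r$ is a predictable quantity minus $\sum_{e\in E(r)}c_eI_e/u_e^{\mathrm{new}}$.
This last sum has absolute value at most $2[X]_\infty$.
Under the original law the increment has conditional mean zero.
Tilting at $s$ changes the conditional law only when $r\in N(s)$, and then by $p_{(s,r)}$ in total variation.
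The total drift is thus at most $4[X]_\infty\sum_{e\in E(s)}p_e=\tO([X]_\infty)$.

Under the tilt, the edges of $s$ are never chosen, and any other edge is chosen with conditional probability at most $2p_e\le4w_e/d$.
So the conditional variances sum to at most $\frac{16}d\sum_{e\notin E(s)}w_ec_e^2/x_e^2$, whose expectation is at most $16[X]_2^2$.
Under the original law the same bound follows from $\E[w_e]=1$.
\end{proof}

The pressures are exactly linear forms, whether or not bad edges occur.
Indeed,
\[
P_r=\frac1d\sum_{e\in E(r)}\sum_{f\prec e}\Big(\xi_f+\frac{P_{r(f)}}{j_f+D}\Big).
\]
This system is triangular.
Its solution is $P_t=\frac1d\sum_fk_f(t)\xi_f$, where the non-negative numbers $K(r,t)$ and $k_f(t)$ are defined backwards in time by
\begin{equation}\label{eq:kernel}
k_f(t)=\sum_{e\succ f}K(r(e),t),\qquad
K(r,t)=\mathbf 1[r=t]+\frac1d\sum_{f\in E(r)}\frac{k_f(t)}{j_f+D}.
\end{equation}
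Here $K(r,t)$ is the effect on $P_t$ of one unit of pressure at $r$.

Let $\rho^*_s=\sum_{f\in E(s)}P_{r(f)}/(j_f+D)$ be the final instalment of $s$.
All these forms have non-negative coefficients.
Those of $\rho_e$ are at most those of $\rho^*_{s(e)}$, and those of $\omega_r$ are at most those of $P_r$.

\begin{lemma}\label{lem:coefficients}
We have $[P_t]_\infty\le1/J$, $\sum_t[P_t]_2^2=O(n/(\eps^2d))$ and $[\rho_s^*]_\infty\le2/(\eps^2d)$.
For each edge $f$, the squares of the scaled coefficients of $\xi_f$ in the forms $\rho_s^*$ sum over $s$ to at most $4/(\eps^4d)$.
\end{lemma}

\begin{proof}
We show by backward induction on $r$ that $K(r,t)\le1/D$ for $t\ne r$, and that $\sum_tK(r,t)\le1+d/D$.
If this holds for all requests after $r$, then every $f\in E(r)$ satisfies
\[
k_f(t)\le1+j_f/D,\qquad\sum_tk_f(t)\le j_f(1+d/D).
\]
Substituting in~\eqref{eq:kernel} and using $j_f/(j_f+D)\le d/(d+D)$ proves both claims for $r$.

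The scaled coefficient of $\xi_f$ in $P_t$ is $k_f(t)/(j_f+J)$.
Since $J\le D$, it is at most $1/J$.
It is also at most $1/D+1/(j_f+J)$, and its sum over $t$ is at most $2/\eps$.
Hence
\[
\sum_t[P_t]_2^2\le\frac1d\sum_f\frac2\eps\Big(\frac1D+\frac1{j_f+J}\Big)=O\Big(\frac n{\eps^2d}\Big).
\]
The scaled coefficient of $\xi_f$ in $\rho_s^*$ is at most $\frac1D\sum_{t\in N(s)}k_f(t)/(j_f+J)\le2/(\eps D)$.
Each request has at most $d$ neighbors, so these coefficients sum over $s$ to at most $2d/(\eps D)=2/\eps^2$.
Multiplying the two bounds gives the last claim.
\end{proof}

For $e\in E(r)$ let $\beta_e=(P_r^2+\omega_r^2+\rho_e^2)/\eps^2$.
A bad edge has $\beta_e>1$ and $|\hat q_e|\le2\beta_e/d$.
Let $b_e$ be the largest expectation of $\beta_e$ among the original law and all tilted laws.
Lemmas~\ref{lem:moments} and~\ref{lem:coefficients} give
\begin{equation}\label{eq:bad}
\sum_eb_e=\tO\Big(\frac{nd}{\eps^2}\Big(\frac1{\eps^4d}+\frac1{J^2}\Big)\Big)=\tO(nd\cdot d^{-0.7}).
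\end{equation}

\subsection{Characterizing the Loss}

We show that the corrections in lines 3 to 5 are negligible.
The main point is that the ideal credits overload a request only by terms of second order.

\begin{lemma}\label{lem:overload}
We have $\sum_r\E[(L_r-1)^+]=\tO(nd^{-0.6})$.
\end{lemma}

\begin{proof}
Let $\alpha_r=|N(r)|/d$, and call $r$ \emph{large} if $\alpha_r>1/2$.
There are at most $2n$ large requests.
If $L_r>1$, then $r$ has a good edge, so $|P_r|\le\eps$, and $r$ is large by~\eqref{eq:load-crude}.
Define
\[
B_r=\frac1d\sum_{e\in E(r)}(w_e-1)\rho_e,\qquad Y_r=\frac1d\sum_{e\in E(r)}\mu_e(w_e-1).
\]
Using $\frac1d\sum(w_e+\rho_e)=\alpha_r+P_r$ and $\frac1d\sum\mu_e=1-(1-\alpha_r)(1+\lambda_r)$, we obtain
\[
\sum_{e\in E(r)}w_e\hat q_e=\alpha_r+(1-\alpha_r)(1+\lambda_r)P_r+B_r-P_rY_r.
\]
When $|P_r|\le\eps$, the first two terms sum to at most $1$.
Therefore
\[
(L_r-1)^+\le|B_r|+|P_rY_r|+\frac2d\sum_{e\in E(r)}w_e\beta_e,
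\]
and it suffices to sum the right side over the large requests.

As $\E[w_e\beta_e]\le b_e$, the last term contributes $\tO(nd^{-0.7})$ by~\eqref{eq:bad}.
The coefficients of $Y_r$ are non-negative and at most twice those of $P_r$.
By Cauchy--Schwarz and Lemmas~\ref{lem:moments} and~\ref{lem:coefficients}, the middle term contributes $\tO(n/(\eps^2d)+n/J^2)=\tO(nd^{-0.8})$.

It remains to bound $B_r$.
Write $dB_r=\sum_{f,f'}A_{ff'}\xi_f\xi_{f'}$.
Here $f$ ranges over the edges with $f\prec e$ for some $e\in E(r)$, which is then unique, and $A_{ff'}$ is the coefficient of $\xi_{f'}$ in $\rho_e$.
We split the sum according to the arrival times of $f$ and $f'$.

\emph{Equal times.}
For fixed $f$, the sum of $A_{ff'}\xi_{f'}$ over $f'\in E(r(f))$ has absolute value at most $4[\rho_e]_\infty\le8/(\eps^2d)$.
Also $\E|\xi_f|=2\E[p_fw_f]\le8/(dx_f)$, which sums to $\tO(1)$ over $f\prec e$.
So these terms contribute $\tO(n/(\eps^2d))$ to $\sum_r\E|B_r|$.

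\emph{Different times.}
Let $v_f=16/(dx_f^3)$, so that $p_f/(u_f^{\mathrm{new}})^2\le v_f$.
For predictable numbers $c_f$, the conditional second moment of $\sum_{f\in E(t)}c_f\xi_f$ is at most $\sum_{f\in E(t)}c_f^2v_f$.
Apply this to the later factor and then to the earlier factor.
It shows that the part in which $f$ arrives later, and the part in which $f'$ arrives later, each have second moment at most
\[
\sum_{f,f'}A_{ff'}^2v_fv_{f'}\le\sum_{e\in E(r)}\frac8{x_e^2}\,W_{s(e)}.
\]
Here we used $\sum_{f\prec e}v_f\le8/x_e^2$, and $W_s=\sum_fc_f^2v_f$ for the coefficients $c_f$ of $\rho_s^*$.
By Lemma~\ref{lem:coefficients},
\[
\sum_sW_s\le\sum_f\frac{16}{dx_f}\cdot\frac4{\eps^4d}=\tO\Big(\frac n{\eps^4d}\Big).
\]
By~\eqref{eq:basic}, the second moments therefore sum over $r$ to $\tO(nd/(\eps^4J))$.
Cauchy--Schwarz over the large requests bounds their contribution to $\sum_r\E|B_r|$ by $\tO(n/(\eps^2\sqrt{dJ}))=\tO(nd^{-0.6})$.
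\end{proof}

\begin{lemma}\label{lem:loss}
The expected number of unmatched servers is at most $\sum_s\E^s[z_s^+]+\tO(nd^{-0.6})$.
\end{lemma}

\begin{proof}
The budget evolves as $u_e^{\mathrm{new}}=\max\{u_e-q'_e,x_e/2\}$.
Its final value is thus either $1-\sum_{e\in E(s)}q'_e$, or $x_f/2-\sum_{e\succ f}q'_e$ for some $f\in E(s)$.
By~\eqref{eq:z}, the first expression equals $z_s+\sum_{e\text{ bad}}\hat q_e+\sum_e(q_e^\circ-q'_e)$.
Good edges have $q'_e\ge1/(2d)$, so the second is at most $(J+\#\{\text{bad edges of }s\})/(2d)$.
In both cases the final budget satisfies
\[
u_s\le z_s^++\frac Jd+\frac2d\sum_{e\in E(s)}\beta_e+\sum_{e\in E(s)}(q_e^\circ-q'_e).
\]
Take $\E^s$ and sum over $s$.
The left side becomes the expected number of unmatched servers.
The two middle terms give $\tO(nd^{-0.6})$ by~\eqref{eq:bad}.
The last term gives $\sum_e\E[w_e(q_e^\circ-q'_e)]=\sum_r\E[(L_r-1)^+]$, and Lemma~\ref{lem:overload} applies.
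\end{proof}

\subsection{The Variance of the Write-offs}

We treat $z=(z_s)_{s\in S}$ as a vector.
Let $U_r\in\mathbb R^S$ be $1/d$ times the indicator vector of $N(r)$, so that $z=\sum_t\lambda_tP_tU_t$.
Define the deterministic vectors
\[
h_r=\sum_tK(r,t)\lambda_tU_t,\qquad g_f=\frac1{j_f}\sum_{e\succ f}h_{r(e)},\qquad\bar g_r=\frac1d\sum_{f\in E(r)}g_f,
\]
with $g_f=0$ if $j_f=0$.
By~\eqref{eq:kernel},
\begin{equation}\label{eq:h}
z=\sum_f\frac{j_f}d\,g_f\,\xi_f,\qquad
h_r=\frac1d\sum_{f\in E(r)}\Big(\frac D{j_f+D}\,U_r+\frac{j_f}{j_f+D}\,g_f\Big).
\end{equation}
The set $\{v\ge0:\|v\|_\infty\le1/d,\ \|v\|_1\le1\}$ is convex and contains $0$ and every $U_r$.
By backward induction it contains every $h_r$, $g_f$ and $\bar g_r$.
In particular, the inner product of any two of these vectors lies in $[0,1/d]$.

We will see that the variance of $z_s$ is essentially bounded by the non-negative number
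\[
\sigma_s^2=\sum_r\Big(\frac1d\sum_{e\in E(r)}g_e(s)^2-\bar g_r(s)^2\Big).
\]
The constant in Theorem~\ref{thm:main} comes from the following inequality.
Here $\|\cdot\|$ is the Euclidean norm.

\begin{lemma}\label{lem:hardy}
Let $v_0,\dots,v_{d-1}$ be vectors with non-negative entries and norm at most $1$.
Let $m_0=0$ and $m_j=(v_0+\dots+v_{j-1})/j$ for $1\le j\le d$.
Then
\[
\sum_{j=0}^{d-1}\langle m_j,m_j-v_j\rangle\le\frac d4+H_d.
\]
\end{lemma}

\begin{proof}
Expanding $(j+1)m_{j+1}=jm_j+v_j$ gives
\[
(j+1)\|m_{j+1}\|^2-j\|m_j\|^2=\|m_j\|^2-2\langle m_j,m_j-v_j\rangle+\frac{\|m_j-v_j\|^2}{j+1}.
\]
Let $\gamma=\|m_d\|\le1$.
Non-negativity implies $\|m_j-v_j\|^2\le2$, and also $\|m_j\|\le\min\{1,\gamma d/j\}$ for $j\ge1$.
Thus $\sum_{j<d}\|m_j\|^2\le d\int_0^1\min\{1,\gamma/x\}^2\,dx=d(2\gamma-\gamma^2)$.
Summing the identity over $j$ gives
\[
2\sum_j\langle m_j,m_j-v_j\rangle\le d(2\gamma-\gamma^2)-d\gamma^2+2H_d=2d\gamma(1-\gamma)+2H_d,
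\]
and $\gamma(1-\gamma)\le1/4$.
\end{proof}

\begin{lemma}\label{lem:variance}
We have $\frac1n\sum_s\sigma_s^2\le(1+\tO(\eps))/(4d)$.
\end{lemma}

\begin{proof}
By the definition of $\bar g_r$,
\[
\sum_s\sigma_s^2=\frac1d\sum_e\langle g_e,g_e-h_{r(e)}\rangle+\sum_r\langle\bar g_r,h_r-\bar g_r\rangle.
\]
Group the first sum by server.
For one server, apply Lemma~\ref{lem:hardy} with $v_j=\sqrt d\,h_{r(e)}$, where $e$ is its edge with $j_e=j$.
Then $m_j=\sqrt d\,g_e$, so the first term is at most $\frac n{d^2}(d/4+H_d)$.
By~\eqref{eq:h}, $h_r-\bar g_r\le\lambda_rU_r$ in every coordinate.
So the second term is at most
\[
\frac1d\sum_r\lambda_r=\frac n{d^2}\sum_{j<d}\frac D{j+D}=\tO(\eps n/d).\qedhere
\]
\end{proof}

\subsection{The Competitive Ratio}

By~\eqref{eq:h}, $z_s$ is a linear form with $[z_s]_\infty\le1/d$.
So by Lemma~\ref{lem:moments}, under the law tilted at $s$ we have $z_s=M_s\pm\tO(1/d)$, where $M_s$ is the final value of a martingale with increments at most $4/d$ in absolute value.
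Let $V_s$ be the sum of its conditional variances.
The following technical lemma is proved in Section~\ref{ssec:technical}.

\begin{lemma}\label{lem:technical}
We have $\frac1n\sum_s\E^s[(V_s-\sigma_s^2)^+]=\tO(\eps/d)$.
\end{lemma}

We also need a one-sided martingale central limit bound.
It follows from Lindeberg's classical replacement argument, which we include in Appendix~\ref{app:clt}.

\begin{lemma}\label{lem:clt}
Let $M$ be the final value of a finite martingale that starts at $0$ and has increments at most $b$ in absolute value.
Let $V$ be the sum of its conditional variances.
For every $\sigma\ge0$,
\[
\E[M^+]\le\frac\sigma{\sqrt{2\pi}}+\sqrt{\E[(V-\sigma^2)^+]}+2(b\sigma^2)^{1/3}+b.
\]
\end{lemma}

\begin{proofof}{Theorem~\ref{thm:main}}
Apply Lemma~\ref{lem:clt} to $M_s$ under the law tilted at $s$, with $\sigma=\sigma_s$ and $b=4/d$.
The bound is concave in $\sigma_s^2$ and in $\E^s[(V_s-\sigma_s^2)^+]$.
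Averaging over $s$ and using Lemmas~\ref{lem:variance} and~\ref{lem:technical}, we get
\[
\frac1n\sum_s\E^s[z_s^+]\le\frac{1+\tO(\eps)}{\sqrt{8\pi d}}+\tO\big(\sqrt{\eps/d}\big)+O(d^{-2/3})=\frac1{\sqrt{8\pi d}}+\tO(d^{-0.525}).
\]
Lemma~\ref{lem:loss} completes the proof.
\end{proofof}

\subsection{Proof of the Technical Lemma}\label{ssec:technical}

\begin{proofof}{Lemma~\ref{lem:technical}}
Let $\theta_e=j_e/(du_e^{\mathrm{new}})\in[0,2]$ and $\kappa_e=|dq_e-1|+|\theta_e-1|\le2$.
For a fixed server $s$, write $a_e=g_e(s)$, $\bar a_r=\bar g_r(s)$ and $m_e(s)=a_e^2+\bar a_{r(e)}^2$.
Note that
\begin{equation}\label{eq:m}
m_e(s)\le2/d^2,\qquad\sum_sm_e(s)\le2/d.
\end{equation}

The increment of $z_s$ at $r$ is a predictable quantity minus $\sum_{e\in E(r)}a_e\theta_eI_e$.
Its conditional variance is therefore at most the conditional expectation of $(\sum_{e\in E(r)}a_e\theta_eI_e-\bar a_r)^2$.
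This variable lies in $[0,4/d^2]$.
Replacing the tilted step by the original step thus changes the sum of these expectations by at most $\frac4{d^2}\sum_{e\in E(s)}p_e=\tO(d^{-2})$.
For the original step, the expectation is
\[
\bar a_r^2+\sum_{e\in E(r)}w_eq_e(a_e^2\theta_e^2-2a_e\bar a_r\theta_e)
\le\bar a_r^2+\frac1d\sum_{e\in E(r)}w_e\big(a_e^2-2a_e\bar a_r+O(\kappa_em_e(s))\big).
\]
Summing over $r$ gives
\begin{equation}\label{eq:V}
V_s\le\sigma_s^2+X_s+O\Big(\frac1d\sum_ew_e\kappa_em_e(s)\Big)+\tO(d^{-2}),
\end{equation}
where $X_s=\frac1d\sum_e(w_e-1)(a_e^2-2a_e\bar a_{r(e)})$.
We bound the two random terms in turn.

\emph{The term $X_s$.}
This is a linear form in which $\xi_f$ has scaled coefficient at most $\frac2{j_f+J}\sum_{e\succ f}m_e(s)$.
By~\eqref{eq:m}, this is at most $4/d^2$, and its sum over $s$ is at most $4/d$.
Hence $[X_s]_\infty\le4/d^2$ and $\sum_s[X_s]_2^2=O(n/d^3)$.
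Lemma~\ref{lem:moments} and Cauchy--Schwarz give $\frac1n\sum_s\E^s|X_s|=O(d^{-3/2})$.

\emph{The term with $\kappa_e$.}
Let $\bar\beta_e$ and $\bar b_e$ be the averages of $\beta_f$ and $b_f$ over $f\in E(s(e))$.
We claim that
\begin{equation}\label{eq:kappa}
\kappa_e=O\big((\eps+\bar\beta_e)/x_e+\beta_e\big).
\end{equation}
This is immediate if $9\eps+\bar\beta_e>x_e/2$, so assume otherwise.
By~\eqref{eq:good}, for every $f\preceq e$ the number $1-\sum_{f'\preceq f}q'_{f'}$ is within $8\eps+\bar\beta_e$ of $j_f/d$.
As $J/d\le\eps$, it is at least $x_f-9\eps-\bar\beta_e\ge x_f/2$.
So $q_f=q'_f$ for all $f\preceq e$, and $|u_e^{\mathrm{new}}-j_e/d|\le8\eps+\bar\beta_e$.
This gives $|\theta_e-1|\le2(8\eps+\bar\beta_e)/x_e$ and $|dq_e-1|\le8\eps+\beta_e$, which proves~\eqref{eq:kappa}.

For $e\notin E(s)$, we use $\E^s[w_e]\le1$ on the term $\eps/x_e$ in~\eqref{eq:kappa}, and $w_e\le2/x_e$ on the others.
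This yields
\[
\E^s[w_e\kappa_e]=O(c_e),\qquad\text{where}\quad c_e=\frac\eps{x_e}+\frac{\bar b_e}{x_e^2}+\frac{b_e}{x_e}
\]
does not depend on $s$.
By~\eqref{eq:basic}, \eqref{eq:bad} and $x_e\ge J/d$,
\[
\sum_ec_e=\tO(\eps nd)+O(d/J)\sum_eb_e=\tO\big(nd(\eps+d^{-0.1})\big)=\tO(\eps nd).
\]
By~\eqref{eq:m}, the pairs $(s,e)$ with $e\notin E(s)$ thus contribute $O(d^{-2}\sum_ec_e)=\tO(\eps n/d)$ to the sum over $s$ of the expectations in~\eqref{eq:V}.
For $e\in E(s)$ we use $w_e\kappa_e\le4/x_e$ and $m_e(s)\le2/d^2$, which gives $\tO(d^{-2})$ per server.
Adding these bounds proves the lemma.
\end{proofof}

\section{Conclusion}

We have shown that the optimal loss for online matching on $d$-regular and $(d,d)$-bounded graphs is $(1+o(1))/\sqrt{8\pi d}$, and we have given an explicit guarantee above $0.9$ for every $d\ge150$.
Two questions remain.
The first concerns small degrees.
The upper bound $\eta(d)$ is exact for $d=2$ (see~\cite{GHH21,FLWZ25}) and asymptotically exact as $d$ grows, but Appendix~\ref{app:three} shows that it is not exact for $d=3$.
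There the optimal ratio lies between $0.8352$ and $0.8943$, and we do not know whether it exceeds $0.875$.
The second is whether the loss $(1+o(1))/\sqrt{8\pi d}$ can be guaranteed for each server separately.
Lemma~\ref{lem:variance} controls only the average variance, so this would need an additional idea.

\appendix

\section{Missing Proof in Section~\ref{sec:diffusion}}\label{app:clt}

\begin{proofof}{Lemma~\ref{lem:clt}}
Let $M_t$ and $V_t$ be the martingale and the sum of its conditional variances up to step $t$.
Let $\tau$ be the last $t$ with $V_t\le\sigma^2$.
Since $V_t$ is predictable, $\tau$ is a stopping time.
Either $\tau$ is the final step or $V_\tau>\sigma^2-b^2$.
Hence
\[
\E[(M-M_\tau)^2]=\E[V-V_\tau]\le\E[(V-\sigma^2)^+]+b^2.
\]
It remains to show that $\E[M_\tau^+]\le\sigma/\sqrt{2\pi}+2\zeta$, where $\zeta=(b\sigma^2)^{1/3}$.
If $\zeta=0$ then $M_\tau=0$, so assume $\zeta>0$.

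Let $Z$ be an independent standard Gaussian and put $\Psi(x,v)=\E[(x+\sqrt vZ)^+]$.
Then $\Psi(x,v)\ge x^+$ and $|\partial_x^3\Psi(x,v)|\le1/(4v)$.
Let $\Delta$ have mean $0$ and variance $\nu$, with $|\Delta|\le b$.
The first two moments of $\Delta$ and $\sqrt\nu Z$ agree, so for $v\ge\zeta^2$ Taylor's theorem gives
\[
\E[\Psi(x+\Delta,v)]\le\E[\Psi(x+\sqrt\nu Z,v)]+\frac{b\nu+\nu^{3/2}\,\E|Z|^3}{24\zeta^2}\le\Psi(x,v+\nu)+\frac{b\nu}{\zeta^2}.
\]
Therefore $\Psi(M_t,\sigma^2+\zeta^2-V_t)-bV_t/\zeta^2$, stopped at $\tau$, is a supermartingale.
We conclude that
\[
\E[M_\tau^+]\le\Psi(0,\sigma^2+\zeta^2)+\frac{b\sigma^2}{\zeta^2}\le\frac{\sigma+\zeta}{\sqrt{2\pi}}+\zeta\le\frac\sigma{\sqrt{2\pi}}+2\zeta.\qedhere
\]
\end{proofof}

\section{Hardness for Degree Three}\label{app:three}

Adding a third phase to the two-phase instance of~\cite{CW18,FLWZ25} improves on $\eta(3)=73/81>0.9012$.

\begin{theorem}
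No randomized algorithm has a competitive ratio above $1-\frac1{81}-\frac13\left(\frac{53}{81}\right)^3<0.8943$ on $3$-regular graphs.
\end{theorem}

\begin{proof}
As in the proof of~\cite[Theorem D.1]{FLWZ25}, we may assume that the algorithm matches every request that has an unmatched neighbor.
Take three blocks of nine servers, and divide each block into three rows of size three.
In Phase~1, one request arrives for each row.
In Phase~2, every row is permuted independently and uniformly at random, and one request arrives for each of the three resulting columns of each block.
In Phase~3, every block is ordered independently and uniformly at random.
Nine requests then arrive, and the $i$-th is adjacent to the $i$-th server of each block.
The graph is $3$-regular and has a perfect matching of size $27$.

After Phase~1 each row has exactly one matched server.
So each Phase~2 request fails with probability $1/27$.
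Conditioned on Phase~1, the numbers of these failures in the three blocks are independent, with mean $1/9$ each.
After Phase~2 the numbers of matched servers in the blocks are thus conditionally independent, with mean $53/9$ each.
Hence each Phase~3 request fails with probability $(53/81)^3$.
The expected number of failures is $1/3+9(53/81)^3$, and dividing by $27$ proves the bound.
\end{proof}

\end{document}
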